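\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dH}{\dim_{\mathrm{H}}}
\newcommand{\dP}{\dim_{\mathrm{P}}}
\newcommand{\dB}{\dim_{\mathrm{B}}}
\newcommand{\udB}{\overline{\dim}_{\mathrm{B}}}

\title{On the packing and Hausdorff dimensions of aligned self-affine sets}
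\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We call a self-affine set in $\R^d$ ``aligned'' if prescribed pairs of its defining maps agree modulo prescribed subspaces, as the maps in one column of a carpet do. The linear parts need not commute, and we assume no irreducibility or domination. We give one variational formula which bounds the Hausdorff, intermediate, packing and box-counting dimensions of every such set from above. The formula is exact for almost all translations respecting the alignment, provided that the norms are less than $1/2$ and the subspaces are invariant coordinate subspaces for some basis. In particular, the box dimension exists. This places Falconer's generic self-affine sets and the carpets and sponges with generic columns under a single theorem. The formula is also exact for box-like sets in $\R^d$ with separated projections. It shows that an arbitrarily small off-diagonal entry can make the typical packing dimension jump.
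\\ \\
\emph{Mathematics Subject Classification} 2020: primary: 28A80, secondary: 37C45, 37D35, 15A18.
\\ \\
\emph{Key words and phrases}: packing dimension, box dimension, Hausdorff dimension, self-affine, singular value function, transversality.
\end{abstract}

\section{Introduction}

An iterated function system (IFS) of invertible affine contractions $S_i(z)=A_iz+t_i$ of $\R^d$, indexed by a finite set $\I$, determines a unique non-empty compact set $F=\bigcup_i S_i(F)$, called a \emph{self-affine set}. If a matrix $A$ has singular values $\alpha_1\geq\dots\geq\alpha_d$, put $\phi^s(A)=\alpha_1\cdots\alpha_l\,\alpha_{l+1}^{s-l}$ for $l\leq s\leq l+1\leq d$, and $\phi^s(A)=|\det A|^{s/d}$ for $s>d$. The \emph{affinity dimension} is the value of $s$ for which $\sum_{\I^n}\phi^s(A_{i_1}\cdots A_{i_n})$ has exponential growth rate zero. The basic general result is due to Falconer \cite{affine}, with the constant $1/2$ supplied by Solomyak \cite{solomyak}.

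\begin{thm}\label{falconer}
If $\|A_i\|<1/2$ for all $i$, then, for Lebesgue almost all $(t_i)\in(\R^d)^\I$, the Hausdorff, packing and box dimensions of $F$ all equal the minimum of $d$ and the affinity dimension.
\end{thm}

Explicit hypotheses giving the same conclusion are now known for strongly irreducible planar systems \cite{bhr}, for Zariski dense systems \cite{lpz} and for diagonal systems without exact overlaps on the axes \cite{rapaport}.

A second line of work concerns the carpets, which are exceptions to Theorem \ref{falconer}. Their maps are grouped into columns, and two maps in one column agree after projection onto an axis. The Hausdorff and packing dimensions are then usually different. They were found by Bedford \cite{bedford} and McMullen \cite{mcmullen} for a regular grid, and for more general planar patterns in \cite{lalley, baranski}. Feng and Wang \cite{fengwang} expressed the box dimension of a diagonal planar system in terms of its projections. Fraser \cite{fraser} did so for box-like sets, where the maps may swap the axes, by introducing a modified singular value function. In higher dimensions, Das and Simmons \cite{dassimmons} showed that the Hausdorff dimension of a diagonal sponge requires non-stationary measures, and box dimensions of sponges were studied by Fraser and Jurga \cite{fraserjurga} and Kolossv\'ary \cite{kolossvary}. Planar carpets with generically placed columns were treated in \cite{frasershmerkin, pardo}, and planar triangular carpets in \cite{baranski2, kolsimon}. Without any hypothesis, the box dimension of a self-affine set need not exist \cite{nobox}.

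All of these carpet formulae are for diagonal, generalised permutation or planar triangular matrices. Theorem \ref{falconer} allows arbitrary matrices but no columns. In this paper we allow both. We fix the matrices, prescribe which maps are to agree modulo which invariant subspaces, and compute the dimensions for almost all translations obeying these constraints (Theorem \ref{main}). When the constraints are empty this is the setting of Theorem \ref{falconer}.

Two difficulties meet here. As in \cite{dassimmons}, the words which carry the dimension change their statistics as time passes. Also, in a product of reducible non-commuting matrices the dominant growth can pass from one composition factor to another part of the way along. This second effect is invisible to the affinity dimension, but together with the first it changes the answer, see Section \ref{shear}. Our main new tool, Lemma \ref{mult}, determines which such passages are possible.

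Several ingredients are borrowed. The upper bound uses the method of types, as in \cite{kolossvary}. The lower bound uses the potential theoretic method of \cite{affine, solomyak}, with a kernel that generalises the one in \cite{fenglo}. Inserting short words to prevent cancellation in matrix products is a device from the irreducible and completely reducible theory \cite{feng, bochimorris}.

\subsection{Aligned self-affine sets and notation}

Fix invertible matrices $A_i$ $(i\in\I)$ with $e^{-\chi}:=\max_i\|A_i\|<1$.

\begin{defn}
An \emph{alignment} is a family of linear subspaces $W_{ij}=W_{ji}\subseteq\R^d$ $(i,j\in\I)$, with $W_{ii}=\{0\}$, such that
\[
W_{ik}\subseteq W_{ij}+W_{jk},\qquad (A_i-A_j)\R^d\subseteq W_{ij},
\]
and each $W_{ij}$ has only finitely many images under the group generated by the matrices. It is of \emph{coordinate type} if every $W_{ij}$ is invariant under all the matrices, and there is a basis of $\R^d$ such that every $W_{ij}$ is spanned by a subset of it.
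\end{defn}

The translations which respect the alignment form the vector space
\[
\T=\big\{t\in(\R^d)^\I : t_i-t_j\in W_{ij}\text{ for all } i,j\big\}.
\]
For $t\in\T$ the maps $S_i$ and $S_j$ agree modulo $W_{ij}$, and we call the attractor $F_t$ an \emph{aligned self-affine set}. In a carpet, $W_{ij}$ is the vertical axis when $i\neq j$ share a column, the horizontal axis when they share a row, and $\R^2$ otherwise.

For invariant $W_{ij}$ the required basis often exists automatically. It does if the $W_{ij}$ form a chain. It also does if the composition factors of $\R^d$ under the $A_i$ are pairwise non-isomorphic. Indeed, $\R^d$ then splits into non-isomorphic simple modules over a semisimple complement to the radical of the algebra generated by the $A_i$, and every invariant subspace is a sum of some of these.

Let $\Sigma=\I^{\mathbb N}$, with shift $\sigma$. For $\bi=(i_1,i_2,\dots)\in\Sigma$ write $A_{\bi|n}=A_{i_1}\cdots A_{i_n}$ and
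\[
\pi_t(\bi)=\sum_{n\geq1}A_{\bi|n-1}\,t_{i_n},
\]
so that $F_t=\pi_t(\Sigma)$. We write $B$ for the closed unit ball of $\R^d$, $N_\delta(E)$ for the least number of sets of diameter $\delta$ needed to cover $E$, and $a_+=\max\{a,0\}$. The letter $C$, and the constants in $O(\cdot)$ and $\asymp$, depend only on the system unless we say otherwise.

It is convenient to treat all the dimensions at once, using the intermediate dimensions of \cite{ffk}. For $\theta\in(0,1]$ consider the infimum of $\sum|U|^s$ over covers of $E$ by sets with $\delta\leq|U|\leq\delta^\theta$. Then $\overline{\dim}_\theta E$ (respectively $\underline{\dim}_\theta E$) is the infimum of those $s$ for which this quantity has upper (respectively lower) limit zero as $\delta\to0$. For $\theta=1$ these are the upper and lower box dimensions. For $\theta=0$ both are defined to be $\dH E$. Both are non-decreasing in $\theta$, and a common value is written $\dim_\theta E$. Every open set meeting a self-affine set $F$ contains an affine copy of $F$, and so $\dP F=\udB F$, see \cite{falconer}.

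\section{Results}\label{results}

Section \ref{formula} contains the formula and the main theorem. Section \ref{transsec} isolates the one property of the translations which the lower bound needs.

\subsection{The dimension formula}\label{formula}

\textbf{States and labels.} Let $G\subseteq GL_d(\R)$ be the Zariski closure of the group generated by the $A_i$. Let $G^0$ be its Zariski identity component, and call the elements of the finite group $\Gamma=G/G^0$ \emph{states}. (On a first reading one may suppose that $\Gamma$ is trivial.) Let $\W$ consist of $\{0\}$, $\R^d$ and all sums of subspaces $gW_{ij}$ with $g\in G$. This is a finite family, and each member is $G^0$-invariant.

Choose representatives $R_\gamma\in G$ of the states, with $R_{\mathrm{id}}$ the identity. Regard $(\gamma,i)\in\Gamma\times\I$ as an edge from $\gamma$ to $\gamma'=\gamma[A_i]$, carrying the matrix $R_\gamma A_iR_{\gamma'}^{-1}\in G^0$. For a walk $v$ in this strongly connected graph, let $\hat A_v$ be the product of its matrices. We identify a word or sequence in $\I$ with the walk which it traces from the identity state. Thus $A_{\bi|n}=\hat A_{\bi|n}R_\gamma$, where $\gamma$ is the state reached. For $W\in\W$, the \emph{$W$-label} of the edge $(\gamma,i)$ is the pair
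\[
\big(\gamma^{-1}W,\ \{j\in\I: W_{ij}\subseteq\gamma^{-1}W\}\big).
\]
When $W$ is invariant, this just records the `column' of $i$ modulo $W$.
\\ \\
\textbf{Schedules.} A \emph{schedule} $\U$ consists of a chain in $\W$ and a list of times,
\[
\{0\}=U_0\subsetneq U_1\subsetneq\dots\subsetneq U_p=\R^d,\qquad 0=\tau_0\leq\tau_1\leq\dots\leq\tau_p .
\]
Its $k$th \emph{phase} is $(\tau_{k-1},\tau_k]$. Suppose that the times are integers. The \emph{class} $[\bi]_\U$ is the set of $\bj\in\Sigma$ which, for each $k$, have the same $U_{k-1}$-labels as $\bi$ throughout phase $k$. Classes generalise the approximate squares used for carpets. We will see that $\pi_t[\bi]_\U$ lies in a translate of a bounded multiple of the convex body
\[
E(\bi,\U)=\sum_{k=1}^p\big(U_k\cap A_{\bi|\tau_k}B\big).
\]

To measure this body, form the external direct sum $Y=U_1\oplus\dots\oplus U_p$ and fix $0\leq l\leq d$. Let $L:\wedge^lY\to\wedge^l\R^d$ be induced by $(z_k)\mapsto\sum z_k$. For $g\in G^0$ let $\rho_k(g)$ be the $l$th exterior power of the map of $Y$ which is the identity on $U_1,\dots,U_{k-1}$ and is $g$ on $U_k,\dots,U_p$. If $g_k$ is the product of the edge matrices of $\bi$ in phase $k$, then $E(\bi,\U)$ is comparable to the image of the unit ball of $Y$ under $(z_k)\mapsto\sum g_1\cdots g_kz_k$. Hence
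\begin{equation}\label{cover}
N_{e^{-u}}\big(E(\bi,\U)\big)\asymp\max_{0\leq l\leq d}\,e^{lu}\,\big\|L\rho_1(g_1)\cdots\rho_p(g_p)\big\| .
\end{equation}
\textbf{Routes.} Embed $G^0$ in the endomorphisms of $\bigoplus_{n=0}^d(\R^d)^{\otimes n}$, and let $\A$ be the algebra which it spans, with the operator norm. The entries of $\rho_k(g)$ are polynomials of degree at most $d$ in those of $g$, so each $\rho_k$ extends to a representation of $\A$. By Wedderburn's principal theorem \cite[\S72]{curtis},
\[
\A=\Big(\bigoplus_a\A_a\Big)\oplus\cN,
\]
where $\cN$ is a nilpotent ideal and the bracket is a subalgebra, the direct product of finitely many simple algebras $\A_a$ with units $e_a$. Let $g^{(a)}$ be the component of $g$ in $\A_a$. The map $g\mapsto g^{(a)}$ is multiplicative, and $\|g^{(a)}\|$ is comparable to the norm of $g$ in the corresponding irreducible representation.

Let $(k_1,a_1),\dots,(k_R,a_R)$ be a sequence in which $k_r$ is non-decreasing and takes every value $1,\dots,p$. We call it \emph{admissible}, for the given chain and $l$, if
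\[
L\rho_{k_1}(z_1)\cdots\rho_{k_R}(z_R)\neq0\quad\text{for some $z_r$ in the ideals }\A e_{a_r}\A .
\]
Each of these ideals is its own square. So admissibility survives repeating a term, and also deleting a term if all values of $k$ remain. A \emph{route} is an admissible sequence with no two consecutive terms equal. Routes exist because $L\neq0$ and $\sum e_a=1$. There are only finitely many, because $e_a\A e_{a'}\subseteq\cN$ for $a\neq a'$.

\begin{lma}[multiplicative properties]\label{mult}
There is a constant $C$ with the following property. Fix a chain and $l$. Let $g_1,\dots,g_Q\in G^0$ and let $k_1\leq\dots\leq k_Q$ take exactly the values $1,\dots,p$. Put $K=\max_q\|g_q^{\pm1}\|$ and
\[
\Psi=\max\Big\{\prod_{q=1}^Q\|g_q^{(a_q)}\| : (k_q,a_q)_{q=1}^Q\text{ is admissible}\Big\}.
\]
\begin{itemize}
\item[a)] $\|L\rho_{k_1}(g_1)\cdots\rho_{k_Q}(g_Q)\|\leq C^QK^C\,\Psi$.
\item[b)] There are $b_q,b_q'$ in the unit ball of $\A$ such that
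\[
\|L\rho_{k_1}(b_1g_1b_1')\cdots\rho_{k_Q}(b_Qg_Qb_Q')\|\geq C^{-Q}\,\Psi .
\]
\end{itemize}
\end{lma}

\noindent\textbf{Profiles.} Let $\nu$ be a shift-invariant probability measure on infinite walks. For $W\in\W$ let $y_W(\nu)$ be the entropy of the process of $W$-labels, and for each $a$ let
\[
y_a(\nu)=\lim_{n\to\infty}\frac1n\int\log\|\hat A_{v|n}^{(a)}\|\,d\nu(v).
\]
The finite list $y(\nu)$ of these entropies and Lyapunov exponents is the average of the lists of the ergodic components of $\nu$. The closure $\K$ of the set of all $y(\nu)$ is compact and convex. A \emph{profile} is a curve $x(\tau)$, $\tau\geq0$, with $x(0)=0$ and
\[
x[\tau,\tau']:=x(\tau')-x(\tau)\in(\tau'-\tau)\,\K\qquad(\tau<\tau').
\]
It describes words whose statistics vary slowly with time. For a profile $x$ and a schedule $\U$ put
\[
H(x,\U)=\sum_{k=1}^px_{U_{k-1}}[\tau_{k-1},\tau_k],\qquad
\Lambda_l(x,\U)=\max\sum_{r=1}^Rx_{a_r}[\xi_{r-1},\xi_r].
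\]
The maximum is over all routes for $l$ and all times $0=\xi_0\leq\dots\leq\xi_R=\tau_p$ such that the intervals $(\xi_{r-1},\xi_r]$ with $k_r=k$ fill phase $k$. Finally, define
\[
V(x,\U,u)=\max_{0\leq l\leq d}\big(lu+\Lambda_l(x,\U)\big),\qquad
D(x,u)=\min_{\U:\ \tau_p\leq u/\chi}\big(H(x,\U)+V(x,\U,u)\big)
\]
and
\begin{equation}\label{sformula}
s(\theta)=\max_x\ \inf_{u\in[\theta,1],\ u>0}\ \frac{D(x,u)}{u}\qquad(0\leq\theta\leq1).
\end{equation}
The words with profile $x$ fall into about $e^H$ classes, and each class can be covered by about $e^V$ balls of radius $e^{-u}$. So $D$ is the logarithmic cost of the cheapest cover of this kind.

\begin{lma}[properties of $D$]\label{D}\hspace{1mm}
\begin{itemize}
\item[(1)] $H$, $V$ and $D$ are continuous in $x$, for locally uniform convergence, and Lipschitz in $u$ and the $\tau_k$, uniformly in $x$. If $x^\lambda(\tau)=\lambda x(\tau/\lambda)$, then $D(x^\lambda,\lambda u)=\lambda D(x,u)$.
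\item[(2)] The maximum in (\ref{sformula}) is attained, and $s$ is continuous on $[0,1]$. Some profile satisfies $D(x,u)\geq s(0)u$ for all $u>0$.
\end{itemize}
\end{lma}

Lemmas \ref{mult} and \ref{D} are proved in Section \ref{prelim}. Our main result is the following.

\begin{thm}\label{main}
For every alignment, every $t\in\T$ and every $\theta\in[0,1]$ we have $\overline{\dim}_\theta F_t\leq s(\theta)$. Suppose in addition that the alignment is of coordinate type and that $\|A_i\|<1/2$ for all $i$. Then, for Lebesgue almost all $t\in\T$, we have $\dim_\theta F_t=s(\theta)$ for all $\theta\in[0,1]$. In particular, the box dimension exists and
\[
\dP F_t=\dB F_t=\max_xD(x,1),\qquad \dH F_t=\max_x\,\inf_{u>0}\frac{D(x,u)}u .
\]
\end{thm}

The proof is in Section \ref{mainproof}. We record two situations in which the formula simplifies. Suppose first that $G^0$ is diagonal and that $\W$ consists of standard coordinate subspaces. Then $\cN=0$, and the $\rho_k$ have a common eigenbasis of wedges of coordinate vectors. The map $L$ kills exactly those wedges in which a coordinate is repeated. Therefore
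\begin{equation}\label{diag}
V(x,\U,u)=\sum_{n=1}^d\big(u+x_n(\tau_{k(n)})\big)_+ ,
\end{equation}
where $x_n$ is the component of $x$ belonging to the $n$th diagonal entry, and $U_{k(n)}$ is the first member of the chain to contain the $n$th axis. For such systems the proof of Theorem \ref{main} also gives a result with no exceptional set.

\begin{cor}\label{boxlike}
Suppose that each $A_i$ permutes the coordinate axes and that $S_i([0,1]^d)\subseteq[0,1]^d$. Suppose that, for all $i,j$ and $n$, the $n$th coordinate functions of $S_i$ and $S_j$ either coincide or have disjoint ranges on $[0,1]^d$. Let $W_{ij}$ be the span of the axes for which they do not coincide. Then $\dim_\theta F=s(\theta)$ for all $\theta\in[0,1]$, with $V$ given by (\ref{diag}).
\end{cor}

The second situation is a carpet whose base is itself a self-affine set. Here we obtain a modified singular value function of the kind introduced in \cite{fraser}.

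\begin{cor}\label{fibred}
Let
\[
A_i=\begin{pmatrix}B_i&0\\ c_i&b_i\end{pmatrix},\qquad B_i\in GL_{d-1}(\R),\quad 0<|b_i|<\alpha_{d-1}(B_i),\quad\|A_i\|<1/2 .
\]
Partition $\I$ into columns, on each of which $B_i$ is constant and $\sum|b_i|\leq1$. Assume that the $B_i$ act strongly irreducibly on every exterior power of $\R^{d-1}$, and that, taken once for each column, they have affinity dimension $s_0\in(0,d-1]$. Then, for almost all translations whose first $d-1$ coordinates are constant on each column, $\dP F_t=\dB F_t=s$, where $s$ is the unique solution of
\[
\lim_{n\to\infty}\Big(\sum_{\bi\in\I^n}\phi^{s_0}(B_\bi)\,|b_\bi|^{s-s_0}\Big)^{1/n}=1 .
\]
\end{cor}

Here $B_\bi$ and $b_\bi$ are the products along the word $\bi$. We prove Corollary \ref{fibred} in Section \ref{base}.

\subsection{Transversality}\label{transsec}

For $\bi,\bj\in\Sigma$ put
\[
E(\bi,\bj)=\sum_{n\geq1}A_{\bi|n-1}\big(B\cap W_{i_nj_n}\big).
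\]
The alignment confines $\pi_t(\bi)-\pi_t(\bj)$ to a bounded multiple of this set. We say that a random continuous map $\pi:\Sigma\to\R^d$ is \emph{transversal} if there is a constant $C$ such that
\[
\mathbb P\big(|\pi(\bi)-\pi(\bj)|\leq\delta\big)\leq\frac{C}{N_\delta(E(\bi,\bj))}\qquad\text{for all }\bi,\bj\in\Sigma\text{ and }\delta>0 .
\]

\begin{thm}\label{lower}
For any alignment and any transversal $\pi$, almost surely $\underline{\dim}_\theta\,\pi(\Sigma)\geq s(\theta)$ for all $\theta\in[0,1]$.
\end{thm}

\begin{lma}\label{trans}\hspace{1mm}
\begin{itemize}
\item[(1)] Suppose that the alignment is of coordinate type and $\|A_i\|<1/2$ for all $i$. If $t$ is uniformly distributed in a ball of $\T$, then $\pi_t$ is transversal.
\item[(2)] In the setting of Corollary \ref{boxlike}, $X\circ\pi_t$ is transversal if $X$ is a diagonal matrix with independent entries uniform in $[0,1]$.
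\end{itemize}
\end{lma}

The lower bounds in Theorem \ref{main} and Corollary \ref{boxlike} follow from these two statements. Part (1) uses the invariance of the $W_{ij}$. If the matrices permute these subspaces and the projections overlap, as is allowed in the plane in \cite{fraser}, then we prove only the upper bound.

\section{Examples}

An invariant measure on $\Sigma$ gives an invariant measure on walks by choosing the initial state uniformly, and we use the same name for both.

\subsection{Carpets over a self-affine base}\label{base}

We prove Corollary \ref{fibred}. Let $W$ be the last coordinate axis. For $i\neq j$ take $W_{ij}=W$ if $i$ and $j$ share a column, and $W_{ij}=\R^d$ otherwise. This alignment is of coordinate type.

We use the subadditive variational principle \cite{cfh}: if $\psi>0$ is submultiplicative on words, then the exponential growth rate of $\sum_{\I^n}\psi$ is the maximum of $h(\nu)+\lim\frac1n\int\log\psi(\bi|n)\,d\nu$ over invariant $\nu$. Write $f_\nu(r)=-\lim\frac1n\int\log\phi^r(B_{\bi|n})\,d\nu$. We obtain an invariant $\nu$, with entropy $h$, such that
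\[
h=f_\nu(s_0)+(s-s_0)\beta,\qquad\text{where }\beta=-\int\log|b_{i_1}|\,d\nu .
\]
Let $h'$ be the entropy of its column process. Then $h'\leq f_\nu(s_0)$ by the variational principle for the base. Also $h-h'\leq\beta$, because $h-h'$ is at most the conditional entropy of a letter given its column and $\sum|b_i|\leq1$ on columns. Finally, there is an invariant $\tilde\nu$, using one letter from each column, whose entropy equals $f_{\tilde\nu}(s_0)$. Let $x$ have velocity $y(\nu)$ until time $1/\beta$, and $y(\tilde\nu)$ afterwards.

Consider a schedule with $U_1=W$ and $U_2=\R^d$, and let $l\leq d-1$. On $\wedge^lU_2\subseteq\wedge^lY$ the map $L$ is the identity, and this space has the simple quotient $\wedge^l(\R^d/W)$. On $U_1\otimes\wedge^lU_2\subseteq\wedge^{l+1}Y$ the map $L$ factors through an injection of $W\otimes\wedge^l(\R^d/W)$, which is simple under both $\rho_1$ and $\rho_2$. On a simple module one of the $e_a$ acts as the identity, so each of these two modules gives a route. Hence
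\[
V(x,\U,1)\geq l-\int_0^{\tau_2}f(l)\,d\tau+(1-\beta\tau_1)_+ ,
\]
where $f$ is $f_\nu$ before time $1/\beta$ and $f_{\tilde\nu}$ after it. The same holds, with $\tau_2=\tau_1$, for a schedule with $U_1=\R^d$. Since $f$ is linear between integers, we may replace $l$ by $s_0$. With $\tau_k^*=\min\{\tau_k,1/\beta\}$ this gives
\[
H+V\geq s_0+1-(\beta-h+h')\tau_1^*-(f_\nu(s_0)-h')\tau_2^*\geq s_0+\frac{h-f_\nu(s_0)}\beta=s .
\]
So $s(1)\geq s$.

For the reverse inequality, let $F_0$ be the attractor of the base and let $\eps>0$. Stop each sequence at the first word $\bi$ with $|b_\bi|<\delta$. The matrix $A_\bi$ maps $\R^{d-1}\times\{0\}$ to the graph of $\sum_nb_{\bi|n-1}c_{i_n}B_{\bi|n}^{-1}$, which is bounded because $|b_i|<\alpha_{d-1}(B_i)$. Thus $N_\delta(S_\bi F_t)\leq CN_\delta(B_\bi F_0)$. Now stop the words $\bj$ of the base when $\alpha_{\lceil s_0\rceil}(B_\bi B_\bj)\asymp\delta$. They have length $O(\log(1/\delta))$, so
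\[
N_\delta(B_\bi F_0)\leq C\sum_\bj\delta^{-s_0}\phi^{s_0}(B_\bi B_\bj)\leq C_\eps\,\delta^{-s_0-\eps}\phi^{s_0}(B_\bi).
\]
Summing over $\bi$ and using $|b_\bi|\asymp\delta$ gives $N_\delta(F_t)\leq C_\eps'\delta^{-s-2\eps}$. Together with Theorem \ref{main}, this proves the corollary. \hfill\qed

\subsection{A shear which raises the dimension}\label{shear}

The affinity dimension is continuous in the matrices \cite{fengshmerkin}, and for triangular matrices it depends only on the diagonal entries \cite{falconermiao}. Both statements fail for $s(1)$. Let $M=2^{10}$ and $0\leq\eta\leq1/4$, and take $M$ maps with each of the linear parts
\[
P=\begin{pmatrix}M^{-10}&0&0\\0&M^{-2}&0\\0&0&M^{-1}\end{pmatrix},\qquad
P'=\begin{pmatrix}M^{-2}&0&0\\0&M^{-10}&0\\ \eta&0&M^{-10}\end{pmatrix}.
\]
Require the maps of the first kind to agree modulo the second axis $W$, and those of the second kind to agree modulo the span $W'$ of the other two axes. Put $W_{ij}=\R^3$ for maps of different kinds. We claim that, for almost all $t\in\T$,
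\[
\dP F_t\leq0.7\ \text{ if }\eta=0,\qquad\dP F_t\geq0.75\ \text{ if }\eta>0 .
\]

Let $\eta=0$ and $\delta=M^{-n}$. Call a coordinate \emph{alive} while its accumulated contraction ratio is at least $\delta$. To locate $\pi_t(\bi)$ within $O(\delta)$, it suffices to record the kinds of the first $n$ letters, the letters of the first kind read while coordinate 2 is alive, and the letters of the second kind read while coordinate 1 or 3 is alive. At most $n/2+1$ letters of each kind are recorded. Suppose that more than $n/10+1$ of the second kind are recorded. When the last of them is read only coordinate 1 can be alive, so at most $n/10$ letters of the first kind are recorded. In either case the total is at most $0.6n+2$. Hence $N_\delta(F_t)\leq C\,2^nM^{0.6n}=C\delta^{-0.7}$.

Let $\eta>0$. The eigenvalues are positive, so $\Gamma$ is trivial. Let $x$ follow the uniform Bernoulli measure on the first kind until time $1/2$, and that on the second kind afterwards. For a schedule, let $\tau$ and $\tau'$ be the times $\tau_k$ at which $U_k$ first contains $W$ and $W'$ respectively. For $n'\geq1$ the bottom left entry of $P^n(P')^{n'}$ is comparable to $M^{-n-2n'}$. By (\ref{cover}) and Lemma \ref{mult}(a), applied to long blocks of such products, $V$ is at least the growth rate of the covering numbers of the corresponding bodies. With $u=\log M$ this gives
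\[
\frac{H+V}{u}\geq\Big(\min\{\tau,\tfrac12\}+(1-2\tau)_+\Big)+\Big((\tau'-\tfrac12)_++\big(1-\tau'-(\tau'-\tfrac12)_+\big)_+\Big)\geq\frac12+\frac14,
\]
and the claim follows from Theorem \ref{main}. The gain comes from a route which follows the third coordinate until time $1/2$ and then passes to the first.

\section{Proofs of preliminary lemmas}\label{prelim}

\subsection{Proof of Lemma \ref{mult}}

\emph{Proof of (a).} Write $g_q=\sum_ag_q^{(a)}+\sum_ae_an_q$ with $n_q\in\cN$, and expand the product into at most $C^Q$ terms. In each term the $q$th factor is $g_q^{(a_q)}$ or $e_{a_q}n_q$ for some $a_q$, and so lies in $\A e_{a_q}\A$. If the term is non-zero, then $(k_q,a_q)$ is admissible. Moreover, if $\cN^\kappa=0$, then a non-zero term has fewer than $\kappa$ factors of the second sort for each value of $k_q$. Since $g^{(a)}(g^{-1})^{(a)}=e_a$, we have
\[
\|e_an_q\|\leq CK^{2d}\,\|g_q^{(a)}\| .
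\]
So each term has norm at most $C^QK^{2dp\kappa}\Psi$.
\\ \\
\emph{Proof of (b).} Let $\Psi'$ be the maximum of the left-hand side over all choices of $b_q,b_q'$, and fix an admissible sequence attaining $\Psi$. Since $\A_a$ is simple, the linear map $b\otimes b'\mapsto bzb'$ from $\A_a\otimes\A_a$ to $\A_a$ is onto for each $z\in\A_a$ of norm one. By compactness we can write $e_a=\sum_jb_jzb_j'$ with $b_j,b_j'\in\A_a$ and $\sum_j\|b_j\|\|b_j'\|\leq C$. Taking $z=g_q^{(a_q)}/\|g_q^{(a_q)}\|$ gives
\[
\sum_jb_jg_qb_j'\in\|g_q^{(a_q)}\|\,\big(e_{a_q}+e_{a_q}\cN e_{a_q}\big).
\]
The set $e_a+e_a\cN e_a$ is closed under multiplication. Merge the runs of equal terms in our sequence to obtain a route, which we now denote $(k_r,a_r)_{r=1}^R$. By multilinearity there are $n_r\in e_{a_r}\cN e_{a_r}$ such that, for all $c_r,c_r'$ in the unit ball of $\A$,
\begin{equation}\label{runs}
\Psi\,\Big\|L\prod_{r=1}^R\rho_{k_r}\big(c_r(e_{a_r}+n_r)c_r'\big)\Big\|\leq C^Q\,\Psi' .
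\end{equation}

The $n_r$ may be very large, so we choose $c_r$ and $c_r'$ to remove them. Put $\cN^0=\A$. Consider the tuples of integers $m_r\geq0$ for which there are $d_r,d_r'\in\A$ and $z_r\in e_{a_r}\cN^{m_r}e_{a_r}$, all of norm at most one, with
\[
\Pi:=L\prod_{r=1}^R\rho_{k_r}(d_rz_rd_r')\neq0 .
\]
The zero tuple qualifies by admissibility, and there are finitely many tuples because $\cN$ is nilpotent. Fix one with $\sum m_r$ maximal, and fix corresponding $d_r,z_r,d_r'$. These choices depend only on the route. In (\ref{runs}) take $c_r=d_rz_r$ and $c_r'=d_r'$, and expand. Since $z_rn_r\in e_{a_r}\cN^{m_r+1}e_{a_r}$, every term containing some $n_r$ vanishes by maximality. Thus $\Psi\|\Pi\|\leq C^Q\Psi'$. There are finitely many routes, so $\|\Pi\|$ is bounded below. \hfill\qed

\subsection{Proof of Lemma \ref{D}}

(1) Profiles are uniformly Lipschitz, and $H$ and $\Lambda_l$ involve boundedly many increments of $x$. If the $\tau_k$ move by at most $\eps$, then the $\xi_r$ can be moved by at most $\eps$ to fit the new phases. When $u$ decreases we may replace $\tau_k$ by $\min\{\tau_k,u/\chi\}$. The continuity statements follow. The scaling identity is immediate, and $x\mapsto x^\lambda$ is a bijection of the set of profiles.
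\\ \\
(2) The set of profiles is compact by the Arzel\`a--Ascoli theorem. So, by (1), the maximum is attained for $\theta>0$ and $s$ is continuous on $(0,1]$. Clearly $s$ is non-decreasing. Let $s_*=\lim_{\theta\to0^+}s(\theta)$. Rescaling a maximiser for $\theta=n^{-2}$ gives a profile with $D(x,u)\geq s_*u$ on $[1/n,n]$. A limit point of these profiles satisfies this inequality for all $u>0$. Hence $s(0)=s_*$, and this profile attains it. \hfill\qed

\subsection{Classes and convex bodies}

Let $t\in\T$. Changing the letters of $\bj$ into those of $\bi$ one at a time gives, for each integer $\tau\geq0$,
\begin{equation}\label{tele}
\pi_t(\bi)-\pi_t(\bj)=\sum_{n=1}^\tau A_{\bi|n-1}\zeta_n+A_{\bi|\tau}\big(\pi_t(\sigma^\tau\bi)-\pi_t(\sigma^\tau\bj)\big),
\end{equation}
where $\zeta_n=(S_{i_n}-S_{j_n})(\pi_t(\sigma^n\bj))$. Note that $\zeta_n\in W_{i_nj_n}$ and $|\zeta_n|\leq C|t|$.

We will use two inclusions. First, for any subspace $U$, summing a geometric series gives
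\begin{equation}\label{geom}
\sum_{n>\tau}\big(U\cap A_{\bi|n-1}B\big)\subseteq C\big(U\cap A_{\bi|\tau}B\big).
\end{equation}
Secondly, if $U,W\in\W$ and $A\in G$, then
\begin{equation}\label{split}
(U+AW)\cap AB\subseteq C(U\cap AB)+C\,A(B\cap W).
\end{equation}
To see this, apply $A^{-1}$ and note that $(A^{-1}U,W)$ ranges over a finite set.

\begin{lma}\label{classes}\hspace{1mm}
\begin{itemize}
\item[(1)] If $\bj\in[\bi]_\U$, then $\pi_t(\bi)-\pi_t(\bj)\in C|t|\,E(\bi,\U)$.
\item[(2)] For all $\bi,\bj\in\Sigma$ and $u>0$ there is a schedule $\U$, with integer times at most $u/\chi$, such that $\bj\in[\bi]_\U$ and $N_{e^{-u}}(E(\bi,\U))\leq CN_{e^{-u}}(E(\bi,\bj))$.
\end{itemize}
\end{lma}

\begin{proof}
(1) Equality of labels gives $A_{\bi|n-1}W_{i_nj_n}\subseteq U_{k-1}$ for $n$ in phase $k$. Let $\tau\to\infty$ in (\ref{tele}), and apply (\ref{geom}) to each phase and to the range $n>\tau_p$.

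(2) Put
\[
V_n=\sum_{n'\leq n}A_{\bi|n'-1}W_{i_{n'}j_{n'}}\in\W,
\]
and let $n_0=\lfloor u/\chi\rfloor$. Let $U_1,\dots,U_p$ be the distinct non-zero members of the list $V_1,\dots,V_{n_0},\R^d$, and let $\tau_k+1$ be the first position in the list at which $U_k$ occurs. Telescoping shows that $A_{\bi|n-1}-A_{\bj|n-1}$ has range in $V_n$. Hence $A_{\bi|n-1}^{-1}V_n=A_{\bj|n-1}^{-1}V_n$, and this subspace contains $W_{i_nj_n}$. So $\bi$ and $\bj$ have the same $V_n$-label at position $n$, which gives $\bj\in[\bi]_\U$.

If $\tau_k<n_0$, then (\ref{split}) gives
\[
U_k\cap A_{\bi|\tau_k}B\subseteq C\big(U_{k-1}\cap A_{\bi|\tau_{k-1}}B\big)+C\,E(\bi,\bj).
\]
If $\tau_k=n_0$, then the left-hand side lies in $Ce^{-u}B$. By induction, $E(\bi,\U)\subseteq CE(\bi,\bj)+Ce^{-u}B$.
\end{proof}

\subsection{Proof of Lemma \ref{trans}}

(1) Fix $\bi,\bj$. The map $t\mapsto\pi_t(\bi)-\pi_t(\bj)$ is linear. Let $\Delta$ be the image under it of the unit ball of $\T$. By the singular value decomposition, the probability in question is at most $C/N_\delta(\Delta)$, where $C$ depends on the ball from which $t$ is drawn. It therefore suffices to prove that $E(\bi,\bj)\subseteq C\Delta$.

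Let $U_1\subsetneq\dots\subsetneq U_p$ be the non-zero values of the whole sequence $(V_n)$ defined above, first taken at the positions $\tau_k+1$. Put $E_0=\{0\}$ and $E_k=E_{k-1}+(U_k\cap A_{\bi|\tau_k}B)$. By (\ref{geom}), $E(\bi,\bj)\subseteq CE_p$. We show by induction that $E_k\subseteq C\Delta$. Write $\tau=\tau_k$, $i=i_{\tau+1}$ and $j=j_{\tau+1}$. By (\ref{split}) it is enough to show that
\begin{equation}\label{step}
A_{\bi|\tau}(B\cap W_{ij})\subseteq C\Delta+CE_{k-1}.
\end{equation}

Let $e$ be one of the basis vectors spanning $W_{ij}$, and let $Z$ be the intersection of all $W_{i'j'}$ which contain $e$. Then $Z$ is invariant, and $W_{ij}$ is the sum of the subspaces $Z$ obtained in this way. So it suffices to prove (\ref{step}) with $Z$ in place of $W_{ij}$.

Since the $W_{i'j'}$ are coordinate subspaces, the condition $e\notin W_{i'j'}$ defines an equivalence relation on $\I$. Let $J$ and $J'$ be the equivalence classes of $i$ and $j$. They are disjoint. For $z\in Z$, the translation vector equal to $z$ on $J$ and to zero elsewhere belongs to $\T$. So does the vector equal to $-z$ on $J'$ and to zero elsewhere. For these two vectors, $\pi_t(\sigma^\tau\bi)-\pi_t(\sigma^\tau\bj)$ equals $z+Kz$ and $z+K'z$ respectively, where $K,K':Z\to Z$ collect the contributions of the later letters. Each later letter of $\bi$ or $\bj$ contributes to at most one of $K$ and $K'$, so
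\[
\|K\|+\|K'\|\leq2\sum_{n\geq1}e^{-n\chi}<2 .
\]
Thus one of $\mathrm{Id}+K$ and $\mathrm{Id}+K'$ is invertible on $Z$, with a uniformly bounded inverse. (This choice between two perturbations is Solomyak's \cite{solomyak}.) So for each $z'\in B\cap Z$ there is $t\in\T$ with $|t|\leq C$ for which the last term of (\ref{tele}) is $A_{\bi|\tau}z'$. The sum in (\ref{tele}) lies in $CE_{k-1}$ by (\ref{geom}). This proves (\ref{step}).
\\ \\
(2) For the $k$th axis, let $n$ be the first position at which $A_{\bi|n-1}W_{i_nj_n}$ contains it. Let $\ell_k$ be the modulus of the non-zero entry in row $k$ of $A_{\bi|n-1}$, or zero if there is no such $n$. Then $E(\bi,\bj)$ lies in a box with sides $C\ell_k$. By (\ref{tele}) with $\tau=n-1$ and the separation hypothesis, the $k$th coordinate of $\pi_t(\bi)-\pi_t(\bj)$ has modulus at least $\ell_k/C$. The probability is therefore at most $\prod_k\min\{1,C\delta/\ell_k\}\leq C'/N_\delta(E(\bi,\bj))$. \hfill\qed

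\section{Proof of Theorem \ref{main}}\label{mainproof}

We need one further lemma for each bound.

\begin{lma}\label{types}
For each $\eps>0$ there is a finite set $\Y\subseteq\K$ such that, for all large $m$, the walks of length $m$ can be assigned types in $\Y$ with the following properties.
\begin{itemize}
\item[(1)] If $v$ has type $y$, then $\|\hat A_v^{(a)}\|\leq e^{m(y_a+\eps)}$ for all $a$.
\item[(2)] For each $W\in\W$, the walks of type $y$ carry at most $e^{m(y_W+\eps)}$ different sequences of $W$-labels.
\end{itemize}
\end{lma}

\begin{proof}
Fix an invariant $\nu$ and put $y=y(\nu)$. Choose $n$ so that the length $n$ averages defining the $y_a$ and $y_W$ are within $\eps/2$ of their limits. Consider the walks $v$ of length $m$ in which the frequencies of the subwalks of length $n$ are within $\eta$ of their $\nu$-probabilities, where $\eta$ is small and $m$ is large. There are $n$ ways to cut $v$ into consecutive blocks of length $n$, with short remainders at the ends. Applying submultiplicativity to each and averaging gives (1). By concavity of entropy, one of the $n$ ways has an empirical distribution of $W$-label blocks with entropy at most $n(y_W+2\eps/3)$. The entropy bound for multinomial coefficients then gives (2).

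The frequency condition defines an open neighbourhood of $\nu$, and finitely many such neighbourhoods cover the compact set of invariant measures. Every limit of the frequencies of longer and longer walks comes from an invariant measure. So every sufficiently long walk satisfies one of these finitely many conditions.
\end{proof}

Call a finite word $\bc$ a \emph{loop} if $A_\bc\in G^0$.

\begin{lma}\label{connect}
For each $J\in\mathbb N$ there are $c>0$ and a finite set $\mathcal C$ of loops with the following property. If $f_1,\dots,f_J$ are linear maps from $\A$ to normed spaces, then some $\bc\in\mathcal C$ satisfies $\|f_j(A_\bc)\|\geq c\|f_j\|$ for all $j$.
\end{lma}

\begin{proof}
Composing with norming functionals, we may assume that the $f_j$ are linear functionals of norm one. Each is a non-zero polynomial on $G^0$, since $G^0$ spans $\A$. As $G^0$ is an irreducible variety, their product is not identically zero on $G^0$. The Zariski closure of a subsemigroup of $GL_d(\R)$ is a group, and $G^0$ is open in $G$, so the matrices of loops are Zariski dense in $G^0$. Hence some loop makes every $f_j$ non-zero. The same loop works uniformly for nearby tuples of functionals, and the set of tuples is compact.
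\end{proof}

\noindent\textbf{Upper bound (for every $t\in\T$)}
\\ \\
Let $\theta\in(0,1]$ and $\eps\in(0,1)$, and let $T$ be large. Put $m=\lfloor\eps T\rfloor$ and $Q=\lceil T/(m\chi)\rceil+d$. Cut the first $Qm$ edges of each $\bi\in\Sigma$ into $Q$ blocks of length $m$, and sort the sequences by the types $y^1,\dots,y^Q$ which Lemma \ref{types} gives to these blocks. This splits $\Sigma$ into a number of parts which is bounded independently of $T$. Fix one part, and let $x$ be a profile with velocity $y^q$ on $[(q-1)m,qm]$ for $q\leq Q$.

By (\ref{sformula}) and scaling, there is $u\in[\theta T,T]$ with $D(x,u)\leq s(\theta)u$. Take a schedule attaining $D(x,u)$, and increase its times by $O(m)$ to distinct positive multiples of $m$, none exceeding $Qm$. By Lemma \ref{D}, the resulting schedule $\U$ satisfies
\[
H(x,\U)+V(x,\U,u)\leq s(\theta)u+O(\eps T).
\]
By Lemma \ref{types}(2), our part meets at most $\exp(H(x,\U)+O(\eps T))$ classes.

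For $\bi$ in the part, apply Lemma \ref{mult}(a) to the matrices of the blocks up to time $\tau_p$. Here $K=e^{O(\eps T)}$, the factor $C^Q$ is bounded independently of $T$, and $\log\Psi\leq\Lambda_l(x,\U)+O(\eps T)$ by Lemma \ref{types}(1). So (\ref{cover}) and Lemma \ref{classes}(1) give
\[
N_{e^{-u}}\big(\pi_t[\bi]_\U\big)\leq\exp\big(V(x,\U,u)+O(\eps T)\big).
\]
The image of the part is therefore covered by $\exp(s(\theta)u+O(\eps T))$ sets of diameter $e^{-u}\in[e^{-T},e^{-\theta T}]$. It follows that $\overline{\dim}_\theta F_t\leq s(\theta)+O(\eps/\theta)$, and we let $\eps\to0$. Finally, $\dH F_t\leq\lim_{\theta\to0^+}s(\theta)=s(0)$.
\\ \\
\textbf{Lower bound (assuming transversality)}
\\ \\
By Lemma \ref{trans}, it remains to prove Theorem \ref{lower}. The main step is to turn a profile into a measure.

\begin{prop}\label{measure}
For each $\eps\in(0,1)$ there is $u_0$ such that, for every profile $x$, there is a Borel probability measure $\mu$ on $\Sigma$ with
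\[
\iint\frac{d\mu(\bi)\,d\mu(\bj)}{N_{e^{-u}}(E(\bi,\bj))}\leq\exp\big(-D(x,u)+O(\eps u)\big)\qquad\text{for all }u\geq u_0 .
\]
\end{prop}

\begin{proof}
We build a random sequence out of consecutive \emph{slots}, each holding an independent random block between two short loops. The loops prevent cancellation in the matrix products.

\emph{Step 1: constants.} Let $Z=\lceil1/\eps\rceil+d+1$. A \emph{test} consists of a chain in $\W$, a degree $l$, a power of two $w$, and integers $1=z_0<z_1<\dots<z_p\leq Z$. It involves the slots $q$ with $w<q\leq z_pw$, and we put $k_q=k$ for $z_{k-1}w<q\leq z_kw$. The number of tests involving any one slot is bounded by some $J$ depending only on $\eps$. Take $c$ and $\mathcal C$ from Lemma \ref{connect}, and let $\ell$ exceed $2|\Gamma|$ plus twice the length of every loop in $\mathcal C$.

Choose a finite set $\Y$ of vectors $y(\nu)$, with $\nu$ ergodic, whose convex hull is $\eps$-dense in $\K$. For large $m$ and each $y\in\Y$ there is a random walk $v$ of length $m$ such that
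\begin{equation}\label{typical}
\|\hat A_v^{(a)}\|\geq e^{m(y_a-\eps)}\text{ always},\qquad
\mathbb P(v\text{ has any given $W$-labels})\leq e^{-m(y_W-\eps)}
\end{equation}
for all $a$ and $W$. Indeed, by the subadditive ergodic theorem and the Shannon--McMillan--Breiman theorem, we may take $\nu$ conditioned on a set of typical walks of measure at least $1/2$. Fix such an $m$ with $\eps m\geq\ell+|\log c|$. We take $u_0$ so large that all quantities depending only on $\eps$ and the system are at most $\eps u_0$.

\emph{Step 2: the measure.} Choose $y^1,y^2,\ldots\in\Y$ such that
\begin{equation}\label{track}
\Big|m\sum_{q\leq Q}y^q-x(mQ)\Big|\leq\eps mQ+Cm|\Y|^2\qquad\text{for all }Q .
\end{equation}
To do this, approximate each $m^{-1}x[(q-1)m,qm]$ within $\eps$ by a convex combination of $\Y$. Let $y^q$ be the element whose accumulated weight most exceeds the number of times it has been used. These excesses sum to one before each choice and to zero after it, so they remain between $-1$ and $|\Y|$.

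Let $v_1,v_2,\dots$ be independent, with $v_q$ satisfying (\ref{typical}) for $y^q$. Add fewer than $|\Gamma|$ edges at each end of $v_q$ to make a loop $\bar v_q$, with matrix $g_q$. Then $\|g_q^{(a)}\|\geq e^{m(y^q_a-\eps)}/C$. With each test associate the multilinear map
\[
\Phi\big((b_q,b_q')_q\big)=L\prod_{q=w+1}^{z_pw}\rho_{k_q}(b_qg_qb_q').
\]

Choose loops $\bc_1,\bc_1',\bc_2,\bc_2',\ldots\in\mathcal C$ in this order, substituting their matrices for $b_1,b_1',b_2,b_2',\dots$ as we go. At each stage at most $J$ of the maps $\Phi$ involve the current variable. Regard each of these as a linear map of that variable, with values in the multilinear maps of the remaining variables. By Lemma \ref{connect}, we can choose the loop so that each norm retains at least a proportion $c$ of its value. Consequently, for every test,
\begin{equation}\label{passed}
\big\|\Phi\big((A_{\bc_q},A_{\bc_q'})_q\big)\big\|\geq c^{2Zw}\,\|\Phi\| .
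\end{equation}
Each choice depends on only finitely many $v_q$. Let $\mu$ be the distribution of
\[
\bc_1\bar v_1\bc_1'\ \bc_2\bar v_2\bc_2'\ \bc_3\bar v_3\bc_3'\cdots\in\Sigma .
\]
The $q$th slot $\bc_q\bar v_q\bc_q'$ is a loop of length between $m$ and $m+\ell\leq(1+\eps)m$.

In the next two steps, $u\geq u_0$ and $\U$ is any schedule with integer times at most $u/\chi$.

\emph{Step 3: classes have small measure.} We claim that, for every $\bi\in\Sigma$,
\begin{equation}\label{mass}
\mu\big([\bi]_\U\big)\leq\exp\big(-H(x,\U)+O(\eps u)\big).
\end{equation}
Only slots with $q\leq u/(m\chi)+1$ can begin before time $u/\chi$. There are at most $(2\ell+1)^{u/(m\chi)+1}=e^{O(\eps u)}$ possibilities for the positions of their blocks $v_q$. Fix one possibility. For the random sequence to have these positions and lie in $[\bi]_\U$, each $v_q$ contained in phase $k$ must have prescribed $U_{k-1}$-labels. By independence and (\ref{typical}), this has probability at most
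\[
\exp\Big(-m\sum_k\ \sum_{v_q\text{ in phase }k}\big(y^q_{U_{k-1}}-\eps\big)\Big).
\]
The block $v_q$ lies within $O(\eps u)$ of position $mq$. So, by (\ref{track}), the exponent is $-H(x,\U)+O(\eps u)$. Summing over the possible positions gives (\ref{mass}).

\emph{Step 4: bodies are large.} We claim that, for $\mu$-almost every $\bi$,
\begin{equation}\label{large}
N_{e^{-u}}\big(E(\bi,\U)\big)\geq\exp\big(V(x,\U,u)-O(\eps u)\big).
\end{equation}
Let $l$ attain the maximum defining $V$. Choose a power of two $w$ with $\eps u/\chi\leq mw<2\eps u/\chi$, and put $z_k=\lceil\tau_k/(mw)\rceil+k+1$. With the chain of $\U$, these data form a test, and $0\leq mwz_k-\tau_k=O(\eps u)$ for $0\leq k\leq p$.

Take a route and times $\xi_r$ attaining $\Lambda_l(x,\U)$. Move the $\xi_r$ by $O(\eps u)$ to multiples of $m$, so that they subdivide the intervals $(mwz_{k-1},mwz_k]$ in place of the phases. This assigns an index $a_q$ to each slot of the test. The sequence $(k_q,a_q)$ arises from the route by repeating and deleting terms, and contains every value of $k$, so it is admissible. By (\ref{track}),
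\[
\sum_{q=w+1}^{z_pw}\log\|g_q^{(a_q)}\|\geq\Lambda_l(x,\U)-O(\eps u).
\]
Since $Zw=O(u/m)$, our choice of $m$ makes the factor $c^{2Zw}$, and the factor $C^{-Q}$ in Lemma \ref{mult}(b), at least $e^{-O(\eps u)}$. So the left-hand side of (\ref{passed}) is at least $\exp(\Lambda_l(x,\U)-O(\eps u))$.

Let $\U'$ have the same chain as $\U$, with its $k$th time at the end of slot $z_kw$. These times are no earlier than those of $\U$, so $E(\bi,\U')\subseteq E(\bi,\U)$. Let $g$ be the matrix of the first $w$ slots. We have $L\rho_1(g)=(\wedge^lg)L$, so the product in (\ref{cover}) for $\U'$ is $\wedge^lg$ times the value of $\Phi$ in (\ref{passed}). The first $w$ slots have total length $O(\eps u)$, so $\|g^{-1}\|\leq e^{O(\eps u)}$. Now (\ref{cover}) gives (\ref{large}).

\emph{Step 5: conclusion.} By Lemma \ref{classes}(2), for every $\bi$,
\[
\int\frac{d\mu(\bj)}{N_{e^{-u}}(E(\bi,\bj))}\leq C\sum_\U\frac{\mu([\bi]_\U)}{N_{e^{-u}}(E(\bi,\U))},
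\]
where the sum is over the $O(u^d)$ schedules with integer times at most $u/\chi$. By (\ref{mass}) and (\ref{large}), for $\mu$-almost every $\bi$ each term is at most $\exp(-D(x,u)+O(\eps u))$.
\end{proof}

We can now prove Theorem \ref{lower}. Let $\pi$ be transversal and $\eps>0$, and put
\[
I(\mu,u)=(\mu\times\mu)\big\{(\bi,\bj):|\pi(\bi)-\pi(\bj)|\leq e^{-u}\big\}.
\]
Apply Proposition \ref{measure} with a small multiple of $\eps$. By Fubini's theorem, every profile $x$ has a measure $\mu$ with
\begin{equation}\label{expect}
\mathbb E\,I(\mu,u)\leq\exp\big(-D(x,u)+\eps u\big)\qquad(u\geq u_0),
\end{equation}
where $u_0$ does not depend on $x$.

For $\theta=0$, take the profile from Lemma \ref{D}(2). Summing (\ref{expect}) over integers $u$ shows that the $r$-energy of $\pi\mu$ has finite expectation whenever $0<r<s(0)-\eps$. Hence $\dH\pi(\Sigma)\geq s(0)-\eps$ almost surely.

Now let $\theta>0$ and write $s=s(\theta)$. For each large integer $T$, Lemma \ref{D} gives a profile with $D(x,u)\geq su-O(1)$ on $[\theta T-2,T]$. Let $\mu_T$ be its measure. By (\ref{expect}), Markov's inequality and the Borel--Cantelli lemma, almost surely
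\[
I(\mu_T,u)\leq e^{-(s-2\eps)u}\quad\text{for all large $T$ and all integers }u\in[\theta T-2,T].
\]
Discard from $\pi(\Sigma)$ every point whose closed ball of radius $e^{-u}$ has $\pi\mu_T$-measure greater than $e^{-(s-3\eps)u}$ for one of these $u$. The discarded set has measure at most $\sum_ue^{-\eps u}$, which is less than $1/2$ for large $T$. Let $e^{-T}\leq\delta<e^{-T+1}$. Any set $U$ with $\delta\leq|U|\leq\delta^\theta$ which contains a remaining point has measure at most $C|U|^{s-3\eps}$. So every cover of $\pi(\Sigma)$ by sets with diameters in this range has $\sum|U|^{s-3\eps}\geq1/(2C)$. Thus $\underline{\dim}_\theta\,\pi(\Sigma)\geq s(\theta)-3\eps$ almost surely.

Letting $\eps\to0$ along a sequence gives the bound almost surely for all rational $\theta$ at once. It extends to all $\theta$ because $\underline{\dim}_\theta$ is non-decreasing and $s$ is continuous. This proves Theorem \ref{lower}, and with it Theorem \ref{main} and Corollary \ref{boxlike}. \hfill\qed

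\end{document}
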